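\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\step}[1]{\smallskip\noindent\underline{\smash{\textit{#1}}}}
\DeclareMathOperator{\sgn}{sgn}

\title{Global-in-time convergence rates for the Hele-Shaw limit\\ without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The incompressible limit of the porous medium equation with a drift is known to be uniform in time when the potential is uniformly convex. We show that convexity is not needed. For compactly supported data, the limit is uniform in time, in $L^1$, for every smooth confining potential whose critical set has measure zero. The rate is algebraic for all Morse and all real-analytic potentials. If the potential is Morse and no well ends up exactly full, then for $BV$ data the $L^1$ rate is $m^{-1/2}$ up to logarithms. If the potential is also strictly subharmonic, it improves to $m^{-1}$ in $L^1$ and $m^{-1/2}$ in $W_2$. A double-well example shows that no estimate valid for all subharmonic Morse potentials can have better exponents. The main tool is an error estimate whose constant grows polynomially in time for an arbitrary confining potential.
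\end{abstract}

\section{Introduction}

The equation
\begin{equation}\label{pme}
\partial_t\varrho_m=\Delta\varrho_m^m+\nabla\cdot(\varrho_m\nabla V),\qquad x\in\R^d,\ t>0,
\end{equation}
describes a population that descends a potential $V$ and resists compression through the pressure $p_m=\frac m{m-1}\varrho_m^{m-1}$. As $m\to\infty$ the resistance becomes a hard constraint, and one obtains
\begin{equation}\label{hs}
\partial_t\varrho_\infty=\Delta p_\infty+\nabla\cdot(\varrho_\infty\nabla V),\qquad 0\le\varrho_\infty\le1,\quad p_\infty\ge0,\quad p_\infty(1-\varrho_\infty)=0.
\end{equation}
This is the crowd motion model of Maury, Roudneff-Chupin and Santambrogio \cite{MRS}. The same limit links compressible and free boundary models of tumour growth \cite{PQV}.

Whether one model may replace the other depends on how long they stay close. A basic question is how the population is finally distributed among several wells of $V$. In that situation both equations have a continuum of stationary states, and trajectories of the drift separate exponentially fast at the saddle points. Convergence on bounded time intervals then gives no information on which stationary state is selected. We prove that \eqref{pme} and \eqref{hs} nevertheless stay close for all times.

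\subsection{Previous results on convergence rates}

Alexander, Kim and Yao \cite{AKY} obtained the rate $C(T)m^{-1/24}$ in the 2-Wasserstein distance $W_2$ on an interval $[0,T]$. David, D\k{e}biec and Perthame \cite{DDP} obtained $C(T)m^{-1/2}$ in $\dot H^{-1}$, and deduced a slower rate in $L^{4/3}$ by interpolation. Convergence in $L^1$ on bounded time intervals, without a rate, is studied in \cite{KPW,Ig}.

The closest work is that of David, M\'esz\'aros and Santambrogio \cite{DMS}. They prove that
\[
\sup_{t\le T}W_2(\varrho_m(t),\varrho_\infty(t))\le C(T)\,m^{-1/2},
\]
and that $C(T)$ stays bounded if $V$ is uniformly convex. They also allow interaction potentials and a singular pressure law. Without convexity their constant grows exponentially, so that the estimate is informative only for $t\lesssim\log m$. Another approach to Wasserstein rates is given in \cite{CGS}, and the sharp rate $1/m$ for stationary states is proved in \cite{PS}. For fixed $m$, stabilization as $t\to\infty$ in bounded domains goes back to Bertsch and Hilhorst \cite{BH}. We know of no earlier result on the limit $m\to\infty$ that is uniform in time for a potential with several wells.

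\subsection{Summary of the strategy and main contributions}

\step{Polynomial growth in time.}
Both equations are contractions in $L^1$, whatever the potential. Exponential growth enters an $L^1$ error estimate only through the $BV$ norm of the solution, and we arrange to pay only for the logarithm of this norm. Below the density $e^{-L/m}$ the function $\varrho^m$ is smaller than $e^{-L}$, which beats the $BV$ norm when $L$ is a large multiple of $t+\log m$. Above this density the two pressure laws differ by $O(L/m)$. There we compare one solution with translates of the other along the flow of $-\nabla V$, which requires only a bound on $\Delta\varrho_m^m$ that is uniform in time.

The method belongs to the family of doubling arguments \cite{Ku,Ot,Ca,CG}. The bound on $\Delta\varrho_m^m$ comes from an Aronson--B\'enilan estimate \cite{AB}; see \cite{KZ} for such estimates with a drift and fixed $m$.

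\step{Relaxation without convexity.}
We show that a density with small energy dissipation is close in $L^1$ to some stationary state, uniformly in $m$. By contraction it remains close to that state forever. This avoids having to identify the final state. For Morse potentials a finer analysis near the saddle points gives a stretched exponential rate, provided that no well ends up exactly full.

\step{What is not proved.}
The exponent in our most general result is small, and we do not expect it to be sharp. We treat neither interaction potentials, for which $L^1$ contraction is not available, nor the singular pressure law, which is not exponentially flat below saturation.

\subsection{Structure of the rest of the paper}
Section~\ref{s:main} contains the statements and Section~\ref{s:prel} the preparatory material. The finite-time estimate is proved in Section~\ref{s:finite}, and convergence to stationary states in Section~\ref{s:stat}. Section~\ref{s:global} combines the two and gives the examples.

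\section{Assumptions and main results}\label{s:main}

\begin{assumption}[Standing assumptions]\label{a:stand}
We have $d\ge1$, $V\in C^\infty(\R^d)$ and $V(x)\to+\infty$ as $|x|\to\infty$. The datum $\varrho_0$ satisfies $0\le\varrho_0\le1$ and is supported in a ball $B_R$. For $m\in[2,\infty]$, $\varrho_m$ is the solution of \eqref{pme} or \eqref{hs} with datum $\varrho_0$.
\end{assumption}

We set $c_*=2+\sup_{B_{R+1}}V$ and $K=\{V\le c_*\}$, and we define
\[
\nu=1\ \text{ if }\Delta V>0\text{ on }K,\qquad \nu=\tfrac12\ \text{ otherwise.}
\]
Unless stated otherwise, positive constants $c,C$ depend only on $d$, $V$ and $R$. They never depend on $m$ or $t$. We write $\|\cdot\|_1$ for the $L^1$ norm, and $\varrho(A)=\int_A\varrho$.

\begin{assumption}[Assumptions for the global results]\label{a:crit}
Let $\omega(s)=|\{x\in K:|\nabla V(x)|\le s\}|$. We assume either
\begin{itemize}
\item[(i)] $\omega(0)=0$, or the stronger condition
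\item[(ii)] $\omega(s)\le Cs^\kappa$ for some $\kappa>0$. In this case we put $a=\frac{\kappa}{(2d+1)(\kappa+2)}$.
\end{itemize}
\end{assumption}

Condition (ii) holds with $\kappa=d$ if $V$ is Morse, that is, if its critical points are nondegenerate. It holds for some $\kappa$ if $V$ is real-analytic, by the standard sublevel set estimate for the analytic function $|\nabla V|^2$.

\subsection{Results for the incompressible limit}

\begin{theorem}[The limit is uniform in time]\label{t:global}
Under Assumption~\ref{a:crit}(i),
\[
\lim_{m\to\infty}\ \sup_{t\ge0}\|\varrho_m(t)-\varrho_\infty(t)\|_1=0.
\]
Under Assumption~\ref{a:crit}(ii),
\[
\sup_{t\ge0}W_2^2(\varrho_m(t),\varrho_\infty(t))\le Cm^{-\alpha},\qquad\alpha=\frac{\nu a}{a+2}.
\]
If $\varrho_0\in BV$, the last bound also holds for $\|\varrho_m(t)-\varrho_\infty(t)\|_1$, with a constant depending on $\|\varrho_0\|_{BV}$.
\end{theorem}

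By Theorem~\ref{t:relax} below, $\varrho_\infty(t)$ converges to the indicator function of an open set $U$. Each component of $U$ is a component of a sublevel set of $V$. If a critical point lies on its boundary, we call it a \emph{full well}.

\begin{theorem}[Morse potentials]\label{t:morse}
Let $V$ be Morse, and suppose that
\begin{equation}\label{fast}
\|\varrho_\infty(t)-\one_U\|_1\le Ce^{-c\sqrt t}\qquad(t\ge0).
\end{equation}
This always holds if $\nabla V\ne0$ on $\partial U$. Then
\[
\sup_{t\ge0}W_2^2(\varrho_m(t),\varrho_\infty(t))\le C(\log m)^4\,m^{-\nu}.
\]
If $\varrho_0\in BV$, the same bound holds for $\|\varrho_m(t)-\varrho_\infty(t)\|_1$. Here the constants may depend on $\varrho_0$.
\end{theorem}

In particular, Theorem~\ref{t:morse} applies to every datum whose mass is too small to fill any well. Both theorems rest on the following estimate, which needs no assumption on the critical points.

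\begin{theorem}[Polynomial growth in time]\label{t:poly}
For all $m\ge2$ and $t\ge0$,
\[
W_2^2(\varrho_m(t),\varrho_\infty(t))\le C(1+t)(t+\log m)\,m^{-\nu}.
\]
If $\varrho_0\in BV$, the same bound holds for $\|\varrho_m(t)-\varrho_\infty(t)\|_1$, with a constant depending on $\|\varrho_0\|_{BV}$. For every $\varrho_0$, we have $\varrho_m\to\varrho_\infty$ in $L^1$ locally uniformly in time.
\end{theorem}

\begin{remark}
The densities are uniformly bounded, so each bound on $W_2$ gives the same bound in $\dot H^{-1}$ \cite{Lo}.
\end{remark}

\subsection{Results for the stationary states}

Put $\beta_m(s)=(\frac{m-1}ms)^{1/(m-1)}$ and $\beta_\infty(s)=\one_{s>0}$. An \emph{equilibrium pressure} is a compactly supported Lipschitz function $\bar p\ge0$ such that $\bar p+V$ is locally constant on $\{\bar p>0\}$. For such a function, $\beta_m(\bar p)$ is a stationary solution for each $m\in[2,\infty]$.

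\begin{theorem}[Relaxation, uniformly in $m$]\label{t:relax}
Under Assumption~\ref{a:crit}(i), there is a nonincreasing function $\Theta$, tending to $0$ at infinity and independent of $m$ and $\varrho_0$, with the following property. For every $m\in[2,\infty]$ there is an equilibrium pressure $\bar p_m$ such that
\[
\|\varrho_m(t)-\beta_m(\bar p_m)\|_1\le\Theta(t).
\]
Under Assumption~\ref{a:crit}(ii) one can take $\Theta(t)=Ct^{-a}$.
\end{theorem}

Together with Theorem~\ref{t:global}, this shows that the limits $m\to\infty$ and $t\to\infty$ commute.

\begin{proposition}[Optimality]\label{p:opt}
\begin{itemize}
\item[(a)] Let $d\ge2$. There are a Morse potential with $\Delta V>0$ and a datum $\varrho_0\in BV$ satisfying \eqref{fast} such that
\[
\lim_{t\to\infty}W_2^2(\varrho_m(t),\varrho_\infty(t))\ge\frac cm\qquad\text{for all }m\ge2.
\]
The same lower bound holds for the $L^1$ distance. Thus the exponent $\nu=1$ in Theorem~\ref{t:morse} is optimal.
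\item[(b)] If $V$ is constant on some ball, there is a datum for which the limit is not uniform in time, either in $L^1$ or in $W_2$.
\end{itemize}
\end{proposition}

\section{Preliminaries and preparatory results}\label{s:prel}

\subsection{Known properties of the two flows}

Write $P=\varrho^m$ if $m<\infty$, and $P=p$ if $m=\infty$. The velocity, dissipation and energy are defined by
\[
\varrho v=-\nabla P-\varrho\nabla V,\qquad D=\int\varrho|v|^2,\qquad E_m(\varrho)=\int V\varrho+\frac1{m-1}\int\varrho^m,
\]
where the last term is absent for $m=\infty$. All solutions below stay in a fixed compact set. We may therefore modify $V$ far away and assume that $D^2V$ is bounded. The mass can be normalized by a dilation. We use the following facts.

\begin{itemize}
\item[(F1)] For $m<\infty$, bounded weak solutions exist and are unique, and for any two of them $\|(\varrho-\tilde\varrho)_+(t)\|_1$ is nonincreasing \cite{BH,Ca}. This gives comparison and $L^1$ contraction, also on a flat torus.
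\item[(F2)] For $m<\infty$, $\int_s^tD\le E_m(\varrho(s))-E_m(\varrho(t))$. For solutions of equal mass, $W_2(\varrho(t),\tilde\varrho(t))\le e^{Ct}W_2(\varrho(0),\tilde\varrho(0))$ \cite[Chapter 11]{AGS}.
\item[(F3)] As $m\to\infty$, $\varrho_m\to\varrho_\infty$ in $W_2$ locally uniformly in time, and $\varrho_\infty$ is the density of the unique weak solution of \eqref{hs} with $p_\infty\in L^2_{\rm loc}([0,\infty);H^1)$ \cite{AKY,DM,DMS}.
\end{itemize}

By (F3) and lower semicontinuity, the $L^1$ and $W_2$ estimates also hold for $m=\infty$. For data supported in $B_{R+1}$, comparison with a stationary solution gives
\begin{equation}\label{bounds}
p_m\le(c_*-V)_+,\qquad\varrho_m\le1+\frac Cm,\qquad P_m\le C .
\end{equation}
In particular the supports lie in $K$, and $W_2^2\le C\|\cdot\|_1$.

\subsection{Preparatory results}\label{ss:prep}

Fix $T\ge0$ and a smooth datum $0\le\varrho_0\le1$, supported in $B_{R+1}$, with $\|\varrho_0\|_{C^2}\le B$ and $B\ge2$. We view a neighbourhood of $K$ as part of a large flat torus $\T$ and extend $V$ smoothly to $\T$. We then replace $\varrho_0$ by $(1-\iota)\varrho_0+\iota$. This changes the solution by at most $C\iota$ in $L^1(\T)$ and makes it smooth and positive. Comparison with the stationary pressure $C-V$ shows that $p\le C$, so the last two bounds in \eqref{bounds} persist. In this subsection and in the proof of Proposition~\ref{p:key} we work with these approximations, taking $\iota$ as small as needed in terms of $m,B,T$.

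Differentiating the equation and using Kato's inequality gives $\frac{d}{dt}\sum_i\|\partial_i\varrho\|_1\le C\sum_i\|\partial_i\varrho\|_1+C$. Hence
\begin{equation}\label{bv}
\|\nabla\varrho_m(t)\|_1\le CBe^{Ct}.
\end{equation}

Fix a smooth $\chi\ge0$ on $\T$ with $\chi+\Delta V\ge c>0$. If $\nu=\frac12$ we take $\chi$ constant. If $\nu=1$ we take $\chi=0$ near $K$.

\begin{lemma}\label{l:ab}
Let $w=\Delta(p_m+V)$ and $t_0=c/(m^2B)$. On $[0,T+1]\times\T$,
\[
w\ge-\chi-\frac Cm\Big(\log m+\frac1{t+t_0}\Big).
\]
\end{lemma}

\begin{proof}
Let $\gamma=m-1$ and $\cL=\partial_t-\gamma p\Delta-\big((2\gamma+2)\nabla p+\nabla V\big)\cdot\nabla$. From $\partial_tp=\gamma pw+\nabla p\cdot\nabla(p+V)$ we obtain
\begin{align*}
\cL p&=\gamma p\Delta V-(2\gamma+1)|\nabla p|^2,\\
\cL w&=\gamma w\Delta p+2D^2p:D^2(p+V)-\nabla\Delta V\cdot\nabla(p+V)\ge\gamma w\Delta p-C|\nabla p|-C.
\end{align*}
The function $\psi(p)=\gamma^{-1}\log(1+\gamma^2p)$ satisfies $0\le\psi\le C\gamma^{-1}\log m$ and $-p\psi''\le\psi'$. Therefore
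\[
-\cL\psi(p)\ge\frac{\gamma^2|\nabla p|^2}{1+\gamma^2p}-C .
\]
Suppose that $p\le\gamma^{-2}$ on the support of $\nabla\chi$. Then $\cL\chi\ge-C\gamma|\nabla p|-C$ on that set, and $\cL\chi=0$ elsewhere. By Young's inequality, $f=w+\chi-\psi(p)$ satisfies
\[
\cL f\ge\gamma w\Delta p-C.
\]
Let $y(t)=\gamma^{-1}\big(C_1\log m+4/(t+t_0)\big)$, with $C_1$ so large that $\psi\le y/2$. Since $\Delta p(0)\ge-CmB$, we have $f>-y$ initially. At a first point where $f=-y$ we have $\cL f\le-y'$. At this point $w+\chi\le-y/2$, so that $w\le-y/2$ and $\Delta p\le-y/2-c$. For $C_1$ large it follows that
\[
\cL f\ge\frac{\gamma y^2}4+\frac{c\gamma y}2-C>\frac{\gamma y^2}4\ge-y',
\]
a contradiction.

This proves the lemma for constant $\chi$. In particular, $\Delta p$ is bounded below independently of $\iota$. Off $K$, $p$ tends to zero in $L^1$ as $\iota\to0$, uniformly in time. The mean value inequality makes this convergence uniform on the support of $\nabla\chi$, so the supposition above holds for small $\iota$.
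\end{proof}

Let $\cD=\partial_t-\nabla V\cdot\nabla$ and $N(t)=1+\frac1{m(t+t_0)}$. Since $\Delta P=\varrho\Delta p+\nabla\varrho\cdot\nabla p\ge\varrho\Delta p$ and $\int\Delta P=0$, we have
\begin{equation}\label{lap}
\Delta P\ge-CN(t),\qquad\|\Delta P\|_1+\|\nabla P\|_1\le CN(t),\qquad\cD\varrho=\Delta P+\varrho\Delta V\ge\varrho w .
\end{equation}
Testing $\Delta P$ with $\log\max(P,\eta)$ and with $\min(P,\eta)$ gives, for $0<\eta<1/2$,
\begin{equation}\label{levels}
\int_{\{P>\eta\}}\frac{|\nabla P|^2}P\le CN(t)\log\frac1\eta,\qquad\int_{\{P\le\eta\}}|\nabla P|^2\le CN(t)\,\eta .
\end{equation}

\section{Rate of convergence on finite time intervals}\label{s:finite}

\begin{proposition}\label{p:key}
Let $\varrho_0$ and $B$ be as in Section~\ref{ss:prep}. For $2\le m\le n\le2m$,
\[
\|\varrho_m(T)-\varrho_n(T)\|_1\le C(1+T)\big(T+\log(mB)\big)m^{-\nu}.
\]
\end{proposition}

\begin{proof}
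Set
\[
L=C_0\big(T+\log(mB)\big),\quad\eta=e^{-L},\quad\eps=\eta^{1/4},\quad\sigma=\frac Lm,\quad\theta=e^{-\sigma},\quad\tau=m^{-\nu}.
\]
Note that $\theta^m=\eta$. By \eqref{bv} we can fix $C_0\ge2$ so that $\eps(1+\|\nabla\varrho_n(t)\|_1)\le C/m$ on $[0,T]$. We may assume $\sigma\le1$, since otherwise the claim is trivial. Then
\begin{equation}\label{intN}
\int_0^TN\le C(1+T),\qquad\int_t^{t+\tau}N\le C(\tau+\sigma).
\end{equation}

\step{The quantity to be estimated.}
We use three independent parameters:
\begin{itemize}
\item $k$ is uniform in $(0,\tau)$;
\item $y\in B_\eps$ is distributed according to a standard mollifier at scale $\eps$;
\item $h$ is uniform in $(0,\tau)$ if $\nu=\frac12$, and $h=0$ if $\nu=1$.
\end{itemize}
The average over all three is denoted by $\langle\cdot\rangle$. Let $X_h$ be the flow of $-\nabla V$, and put
\[
u(t,x)=\varrho_n(t,x+y),\qquad r(t,x)=\varrho_m(t+h,X_h(x)),\qquad Q=u^n,\qquad\Pi=r^m .
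\]
Define the increasing Lipschitz functions
\[
g(s)=s\max(s,\theta)^{m/n-1},\qquad g_k=e^{k/n}g .
\]
Then $g(s)^n=s^m$ for $s\ge\theta$, and $g(s)^n\le s^m$ for $s\le\theta$. Moreover,
\begin{equation}\label{gclose}
|g_k(s)-s|+|g_k^{-1}(s)-s|\le C\sigma\qquad(0\le s\le1+C/m).
\end{equation}
We estimate $Y(t)=\langle\|u(t)-g_k(r(t))\|_1\rangle$. By \eqref{lap}, \eqref{intN}, \eqref{gclose} and the choice of $\eps$,
\begin{equation}\label{Yclose}
\big|Y(t)-\|\varrho_n(t)-\varrho_m(t)\|_1\big|\le C(\tau+\sigma).
\end{equation}

\step{Drift part.}
The translate $u$ solves
\[
\cD u=\Delta Q+u\Delta V+R_1,\qquad R_1=\nabla\cdot\big(u\,(\nabla V(\cdot+y)-\nabla V)\big),\qquad\|R_1\|_1\le C/m .
\]
For $r$ we have $\cD r=\partial_hr=(\Delta P_m+\varrho_m\Delta V)(t+h,X_h)$. Let $A=(DX_h^TDX_h)^{-1}$ and $J=\det DX_h$. Then $(\Delta P_m)\circ X_h=J^{-1}\nabla\cdot(JA\nabla\Pi)$ and $|A-I|+|\nabla\log J|\le Ch$. By \eqref{lap},
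\[
\cD r=\nabla\cdot(A\nabla\Pi)+r\Delta V+R_2,\qquad\|R_2\|_1\le C\tau N(t).
\]
Let $s_k=\sgn(u-g_k(r))$. We have
\[
\frac d{dt}\int|u-g_k(r)|=\int s_k\,\cD(u-g_k(r))-\int|u-g_k(r)|\,\Delta V .
\]
After inserting the two equations, the terms containing $\Delta V$ add up to $\int s_k(g_k(r)-r)\Delta V=O(\sigma)$. No Gr\"onwall term remains, and
\begin{equation}\label{Yprime}
Y'\le\mathcal I+\mathcal J+C(\sigma+\tau N),
\end{equation}
where
\[
\mathcal I=\Big\langle\int s_k\nabla\cdot(\nabla Q-A\nabla\Pi)\Big\rangle,\qquad\mathcal J=\Big\langle\int s_k\,\cD(r-g_k(r))\Big\rangle .
\]

\step{Nonlinear diffusion part.}
Let $F=n\log(u/g(r))$, so that $s_k=\sgn(F-k)$. The average of $s_k$ over $k$ is a Lipschitz function $S(F)$, with $|S|\le1$ and $S'=\frac2\tau\one_{(0,\tau)}$. Put $\mathbf a=\nabla\log Q$ and $\mathbf b=\nabla\log\Pi$. Integration by parts gives
\[
\mathcal I=-\Big\langle\int S'(F)\,\nabla F\cdot(Q\mathbf a-\Pi A\mathbf b)\Big\rangle .
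\]

On $\{r>\theta\}$ we have $\nabla F=\mathbf a-\mathbf b$ and $Q=e^F\Pi$. Where $0<F<\tau$, it follows that
\[
-\nabla F\cdot(Q\mathbf a-\Pi A\mathbf b)=-Q|\mathbf a-\mathbf b|^2-\Pi(\mathbf a-\mathbf b)\cdot(e^FI-A)\mathbf b\le C\tau^2\,\Pi|\mathbf b|^2 .
\]
By \eqref{levels}, this region contributes at most $C\tau LN$ to $\mathcal I$.

On $\{r\le\theta\}$ we have $\nabla F=\mathbf a-\frac nm\mathbf b$ a.e., and $Q=e^Fg(r)^n$. Dropping two nonpositive terms,
\[
-\nabla F\cdot(Q\mathbf a-\Pi A\mathbf b)\le\mathbf a\cdot\Big(\Pi A\mathbf b+\frac nme^Fg(r)^n\mathbf b\Big).
\]
Since $\mathbf a=\nabla_yF$, both $S'(F)\mathbf a$ and $S'(F)e^F\mathbf a$ are $y$-gradients of functions bounded by an absolute constant. The remaining factors, and the region itself, do not depend on $y$. We integrate by parts in $y$, and use $g(r)^n\le\Pi$ and \eqref{levels}. The contribution of this region is then at most
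\[
\frac C\eps\Big\langle\int_{\{\Pi\le\eta\}}|\nabla\Pi|\Big\rangle\le\frac{C\sqrt{\eta N}}\eps\le\frac{CN}m .
\]
Altogether,
\begin{equation}\label{Ibound}
\mathcal I\le C\tau LN .
\end{equation}

\step{Difference of the pressure laws.}
We claim that
\begin{equation}\label{Jbound}
\int_0^T\mathcal J\,dt\le C(1+T)Lm^{-\nu}.
\end{equation}
Suppose first that $\nu=\frac12$. Since $\cD r=\partial_hr$ and $u$ is independent of $h$,
\[
s_k\,\cD(r-g_k(r))=\partial_h\big(|u-g_k(r)|-|g_k^{-1}(u)-r|\big).
\]
By \eqref{gclose}, the expression in parentheses is $O(\sigma)$. Averaging over $h$ gives $\mathcal J\le C\sigma/\tau=CLm^{-1/2}$.

Now suppose that $\nu=1$, so that $r=\varrho_m$. Let $G(s)=\sigma s+(s-\theta)_+$. Then $|1-g_k'|\le CG'$, $G'\le2$ and $0\le G(r)\le C\sigma$. By \eqref{lap},
\[
\mathcal J\le C\int G'(r)|\cD r|\le C\int\cD G(r)+C\int r\,w_- .
\]
Since $\int\cD G(r)=\frac d{dt}\int G(r)+\int G(r)\Delta V$, the time integral of the first term is at most $C(1+T)\sigma$. The second term obeys the same bound by Lemma~\ref{l:ab}. Here we use that $\chi$ vanishes on $K$, so that $\int r\chi\le C\iota$. This proves \eqref{Jbound}.

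It remains to integrate \eqref{Yprime} and to use \eqref{intN}, \eqref{Yclose}, \eqref{Ibound} and \eqref{Jbound}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:poly}]
Let $\tilde\varrho_m$ be the solution whose datum is the mollification of $\varrho_0$ at scale $\lambda\le1$. We may take $B=C\lambda^{-2}$. We apply Proposition~\ref{p:key} to the pairs $(2^jm,2^{j+1}m)$, sum over $j\ge0$, and identify the limit by (F3). This gives
\begin{equation}\label{moll}
\|\tilde\varrho_m(t)-\tilde\varrho_\infty(t)\|_1\le C(1+t)\big(t+\log(m/\lambda)\big)m^{-\nu}.
\end{equation}
For $\varrho_0\in BV$ we take $\lambda=1/m$ and use $L^1$ contraction. For general $\varrho_0$, the same choice gives locally uniform convergence in $L^1$. Finally, by (F2), the choice $\lambda=m^{-4}e^{-Ct}$ gives
\begin{equation}\label{mollW}
W_2(\varrho_m(t),\tilde\varrho_m(t))+W_2(\varrho_\infty(t),\tilde\varrho_\infty(t))\le Cm^{-4}.
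\end{equation}
Since $\log(m/\lambda)\le C(t+\log m)$, the estimate in $W_2$ follows.
\end{proof}

\begin{remark}[The limit pressure]\label{r:limit}
By (F2), $P_m$ is bounded in $L^2_{\rm loc}([0,\infty);H^1)$. We also have $|P_m(1-\varrho_m)|\le C/m$, and $\varrho_m$ converges strongly. Any weak limit $P$ of $P_m$ is therefore a pressure for \eqref{hs}, and $P\le(c_*-V)_+$. The energy inequality in (F2) passes to the limit by lower semicontinuity. The bound $\Delta P_m\ge-C(1+\frac1{mt})$ from \eqref{lap} does not involve $B$, so it holds for all data by approximation. Hence $\Delta P\ge-C$ for a.e.\ $t$.
\end{remark}

\section{Convergence to stationary states}\label{s:stat}

\subsection{General potentials}

\begin{lemma}\label{l:static}
Under Assumption~\ref{a:crit}(i), there is a nondecreasing function $\varpi$ with $\varpi(0^+)=0$ and the following property. Let $m\in[2,\infty]$, and let $\varrho=\varrho_m(t)$ have dissipation $D\le\eps^{2d+1}$, where $0<\eps\le1$. Then there is an equilibrium pressure $\bar p\le(c_*-V)_+$ such that
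\[
\|\varrho-\beta_m(\bar p)\|_1\le\varpi(\eps).
\]
Under Assumption~\ref{a:crit}(ii) one can take $\varpi(\eps)=C\eps^{\kappa/(\kappa+2)}$.
\end{lemma}

\begin{proof}
\step{Approximation of the pressure.}
Let $q=(p-\eps)_+$ and $e=\nabla q+\one_{\{q>0\}}\nabla V=-v\one_{\{q>0\}}$. On $\{q>0\}$ we have $\varrho\ge\eps/2$. Hence $\|e\|_1\le C\sqrt{D/\eps}\le C\eps^d$.

Consider a random translate of the lattice $\eps\mathbb Z^d$, and let $\Gamma$ be the union of the coordinate lines through its nodes. Let $[x]$ be the lower corner of the cell containing $x$. Almost surely, the precise representative of $q$ is continuous on $\Gamma$ and absolutely continuous on each of its lines. By Fubini's theorem, the expectations of
\[
\int_\Gamma|e|\qquad\text{and}\qquad\int_{\R^d}\int_0^1\big|e\big(x+s([x]-x)\big)\big|\,ds\,dx
\]
are $d\eps^{1-d}\|e\|_1$ and $\|e\|_1$, respectively. We can therefore fix a translate and a constant $\Lambda\le C$ such that:
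\begin{itemize}
\item $\int_\Gamma|e|\le\Lambda\eps$;
\item $V$ oscillates by at most $\Lambda\eps$ on every cell that meets $K$;
\item $|q(x)-q([x])|\le C\eps$ outside a set of measure $C\eps^d$.
\end{itemize}

For each node $z$ with $q(z)>3\Lambda\eps$, let $c_z=q(z)+V(z)-3\Lambda\eps$. Let $U_z$ be the component of $\{V<c_z\}$ that contains $z$. Since $c_z\le c_*$, we have $U_z\subset K$. Define
\[
\bar p=\max_z\,(c_z-V)\one_{U_z},
\]
with $\bar p=0$ if there is no such node. The sets $U_z$ are nested or disjoint, so $\bar p$ is an equilibrium pressure. Clearly $\bar p\ge q-3\Lambda\eps$ at all nodes.

Conversely, let $z'$ be a node in $U_z$. There is a simple path in $\Gamma$ from $z$ to $z'$ made of edges of cells that meet $U_z$. On this path $V\le c_z+\Lambda\eps$. As long as $q$ stays positive along it, we have
\[
q+V\ge q(z)+V(z)-\int_\Gamma|e|\ge c_z+2\Lambda\eps,
\]
and hence $q\ge\Lambda\eps$. Thus $q$ never vanishes on the path, and $q(z')\ge c_z-V(z')$. This shows that $\bar p\le q$ at all nodes. Since $\bar p$ is $C$-Lipschitz, we conclude that
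\begin{equation}\label{pclose}
|p-\bar p|\le C\eps\quad\text{outside a set of measure }C\eps^d .
\end{equation}

\step{Mass at low pressure.}
For $\lambda\ge\eps$, write $\{p<\lambda\}=\{P<\lambda'\}$, where we may take $\lambda'\le C\lambda$. We multiply $\varrho\nabla V=-\nabla P-\varrho v$ by $\one_{\{P<\lambda'\}}\nabla V$ and integrate:
\[
\int_{\{p<\lambda\}}\varrho|\nabla V|^2\le\int\min(P,\lambda')\,\Delta V+C\sqrt D\le C\lambda .
\]
Consequently,
\begin{equation}\label{lowp}
\varrho(\{p<\lambda\})\le C\,\Omega(\lambda),\qquad\Omega(\lambda):=\inf_{s>0}\big(\lambda s^{-2}+\omega(s)\big).
\end{equation}
The pair $\bar p$, $\bar\varrho=\beta_m(\bar p)$ has zero dissipation, so it satisfies the same bound for all $\lambda>0$. Under (i) we have $\Omega(0^+)=0$. Under (ii) we have $\Omega(\lambda)\le C\lambda^{\kappa/(\kappa+2)}$.

\step{Approximation of the density.}
Wherever $|p-\bar p|\le C\eps$, we have
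\[
|\varrho-\bar\varrho|\le C\varrho\min(1,\eps/p)+C\bar\varrho\min(1,\eps/\bar p).
\]
For $m<\infty$ this follows from $s^{1/(m-1)}\ge s$ on $[0,1]$. For $m=\infty$, either both pressures are positive and $\varrho=\bar\varrho$, or both are at most $C\eps$. The layer-cake formula, \eqref{pclose} and \eqref{lowp} now give
\[
\|\varrho-\bar\varrho\|_1\le C\eps^d+C\int_1^\infty\min\big(1,\Omega(\eps s)\big)\frac{ds}{s^2}.
\]
The right-hand side has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:relax}]
By (F2) and Remark~\ref{r:limit}, $\int_0^\infty D\le C$. For each large $T$ there is therefore a time in $(0,T)$ at which $D\le C/T$. Lemma~\ref{l:static} and $L^1$ contraction provide an equilibrium pressure $\bar p^T$ such that
\[
\|\varrho_m(t)-\beta_m(\bar p^T)\|_1\le\varpi\big(CT^{-1/(2d+1)}\big)\qquad\text{for all }t\ge T.
\]
Hence $\varrho_m(t)$ converges in $L^1$, with an error at time $T$ of at most twice this quantity.

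The functions $\bar p^T$ are uniformly Lipschitz, so a subsequence converges uniformly to an equilibrium pressure $\bar p_m$. Along it, $\beta_m(\bar p^T)\to\beta_m(\bar p_m)$ in $L^1$. For $m=\infty$ this uses the bound $|\{0<\bar p^T<\lambda\}|\le C\Omega(\lambda)$.
\end{proof}

\subsection{Improved rate for Morse potentials}

\begin{proposition}\label{p:fast}
If $V$ is Morse and $\nabla V\ne0$ on $\partial U$, then \eqref{fast} holds.
\end{proposition}

\begin{proof}
In this proof $m=\infty$, and constants may depend on $U$. Each component of $U$ contains a local minimum, so there are finitely many components $U_j$. Let $c_j$ be the value of $V$ on $\partial U_j$.

For small $r>0$, the flow of $\nabla V/|\nabla V|^2$ identifies $\partial U_j\times[-2r,2r]$ with a collar of $\partial U_j$. In the resulting coordinates $(y,s)$ we have $V=c_j+s$, and the Jacobian is bounded above and below. Let $U_j^s$ be the domain obtained by moving $\partial U_j$ to height $s$. It is a component of $\{V<c_j+s\}$. We take $r$ so small that the closures of the $U_j^{2r}$ are disjoint. Put
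\[
\delta(t)=\|\varrho_\infty(t)-\one_U\|_1,\qquad\mu(t)=\varrho_\infty(t)\Big(\R^d\setminus\bigcup_jU_j^r\Big).
\]
The function $\delta$ is nonincreasing and tends to $0$.

\step{Inside the wells.}
We claim that, if $\delta(t_1)$ is small enough, then
\begin{equation}\label{inside}
\delta(t_1+t)\le2\mu(t_1)+Ce^{-ct}\qquad(t\ge0).
\end{equation}
Fix $j$, normalize $c_j=0$, and drop the index. Let $\varrho$ be the solution with datum $\varrho_\infty(t_1)\one_{U^r}$. By comparison and contraction, it stays in $U^r$ and within $\delta(t_1)$ of $\one_{U^0}$. Define $s_*$ by $|U^{s_*}|=\int\varrho$, and let
\[
H=E_\infty(\varrho)-E_\infty(\one_{U^{s_*}})=\int|V-s_*|\,|\varrho-\one_{U^{s_*}}|.
\]
We show that $H\le CD$. Since $H$ is bounded, we may assume that $D$ is small.

On $U^{-r}$ put $\xi=\max(P+V,-r)$. Then $\xi=-r$ where $P=0$, and $|\nabla\xi|\le|v|\one_{\{P>0\}}$. On $\partial U^{-r}$ we have $\xi=P+V$. By the Poincar\'e and trace inequalities, the mean $\ell$ of $\xi$ satisfies
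\begin{equation}\label{poinc}
\int_{U^{-r}}|\xi-\ell|^2+\int_{\partial U^{-r}}|P+V-\ell|^2\le CD .
\end{equation}
On a.e.\ column $\{y\}\times[-r,r]$ we have $\partial_sP+\varrho=O(\varrho|v|)$ and $P(y,r)=0$. Let $s_0(y)$ be the first zero of $P$ on the column, and let $\epsilon(y)^2=\int_{-r}^r\varrho|v|^2\,ds$. Below $s_0$ we have $\varrho=1$, and therefore
\[
|s_0(y)-(P+V)(y,-r)|\le C\epsilon(y).
\]
Integrating from $s_0$ to $r$ shows that $M(y)=\int_{s_0}^r\varrho\,ds$ satisfies $M\le C\sqrt M\,\epsilon$. Together with \eqref{poinc}, this gives
\begin{equation}\label{cols}
\int\big(|s_0(y)-\ell|^2+M(y)\big)\,dy\le CD .
\end{equation}
Since $\int_{-r}^r\varrho\,ds=r+s_0+M$ and $\varrho$ is close to $\one_{U^0}$, it follows that $|\ell|\le r/2$. Then \eqref{poinc} gives $|\{P=0\}\cap U^{-r}|\le CD$. Combining this with \eqref{cols}, we find
\[
H=\int(V-\ell)(\varrho-\one_{U^{s_*}})\le\int(V-\ell)(\varrho-\one_{U^\ell})\le CD .
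\]
The first inequality holds because $\one_{U^\ell}$ minimizes $\int(V-\ell)f$ among functions $0\le f\le\one_{U^r}$.

The energy inequality now yields $H\le Ce^{-ct}$. Since $|\{|V-s_*|<\lambda\}\cap U^r|\le C\lambda$, we also have $\|\varrho-\one_{U^{s_*}}\|_1^2\le CH$.

We do this in every well. The resulting solutions have disjoint supports and lie below $\varrho_\infty(t_1+\cdot)$, and their total mass falls short by $\mu(t_1)$. Thus $\varrho_\infty(t_1+t)$ is within $\mu(t_1)+Ce^{-ct}$ of a fixed stationary state. Letting $t\to\infty$, we see that $\one_U$ is within $\mu(t_1)$ of that state. This proves \eqref{inside}.

\step{Away from the wells and the critical points.}
From now on $\varrho=\varrho_\infty$. Let $\delta>0$ be small, let $t_2$ satisfy $\delta(t_2)\le\delta$, and consider $t\ge t_2$. Put $O=\R^d\setminus\bigcup_j\overline{U_j^{r/2}}$.

The set $\{P>0\}\setminus U$ has measure at most $\delta$, and $\Delta P\ge-C$ by Remark~\ref{r:limit}. Choose $s$ with $|B_s|=2\delta$. If $B_s(x)$ is disjoint from $U$, the mean value inequality gives $P(x)\le\frac12\sup_{B_s(x)}P+Cs^2$. Iterating this about $c/s$ times, we obtain
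\begin{equation}\label{smallP}
P\le\pi_\delta\,\varrho\quad\text{in }O,\qquad\pi_\delta:=C\delta^{2/d}.
\end{equation}
For a cutoff $0\le\zeta\le1$ supported in $O$, expanding $\varrho|v|^2$ gives
\[
\int\zeta\varrho|\nabla V|^2\le D+2\int P\,\nabla\cdot(\zeta\nabla V)\le D+C_\zeta\,\pi_\delta\,\delta .
\]
Moreover, $\int_{t_2}^\infty D\le E_\infty(\varrho(t_2))-E_\infty(\one_U)\le C\delta$. Hence, for every compact set $Z\subset O$ without critical points,
\begin{equation}\label{reg}
\frac1T\int_{t_2}^{t_2+T}\varrho(t)(Z)\,dt\le C_Z\,\delta\Big(\frac1T+\pi_\delta\Big).
\end{equation}

\step{Near the critical points.}
A local minimum outside $U$ has a neighbourhood that is a component of a sublevel set and is disjoint from $U$. By comparison, the mass in this neighbourhood cannot decrease. It tends to zero, so it vanishes identically.

Now consider any other critical point outside $U$, and place it at the origin. Let $\cX=-\nabla V\cdot\nabla$. Write $x=(x_u,x_s)$ according to the unstable and stable subspaces of the field $-\nabla V$. The unstable one is nontrivial. The local stable manifold is a smooth graph $x_u=\Psi(x_s)$, tangent to the stable subspace. Put $y=x_u-\Psi(x_s)$ and $z=x_s$. In a small fixed ball $B\subset O$,
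\[
\cX|y|^2\ge c|y|^2,\qquad\cX(|y|^2+|z|^2)\le C|y|^2-c|z|^2 .
\]
For a small length $l$, define
\[
\phi=\vartheta\log(l^2+|y|^2+|z|^2)-\log(l^2+|y|^2).
\]
We have $\Delta|y|^2\ge c$ and $\big|\nabla|y|^2\big|^2\le C|y|^2$ in $B$. Hence $\Delta\log(l^2+|y|^2)\ge cl^{-2}$ where $|y|\le c_0l$, for some small $c_0$. Fixing $\vartheta>0$ small, we obtain
\[
\Delta\phi\le Cl^{-2}\one_{\{|y|>c_0l\}},\qquad\cX\phi\le-c\,\frac{|y|^2}{l^2+|y|^2}-c\,\frac{|z|^2}{l^2+|y|^2+|z|^2}.
\]
Take $l^2=C_1\pi_\delta$, with $C_1$ a large constant. By \eqref{smallP},
\[
P\Delta\phi+\varrho\,\cX\phi\le-c\,\varrho\,\frac{|x|^2}{l^2+|x|^2}\qquad\text{in }B.
\]
We test \eqref{hs} with $\zeta\phi$, where $\zeta$ is a fixed cutoff supported in $B$ and equal to $1$ near the origin. We have $|\phi|\le C\log(1/\delta)$ and $|\nabla\phi|\le C/l$. The terms containing derivatives of $\zeta$ are therefore bounded by $C\log(1/\delta)\,\varrho(\operatorname{spt}\nabla\zeta)$. Using \eqref{reg}, we get
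\[
\frac1T\int_{t_2}^{t_2+T}\!\!\int\zeta\varrho\,\frac{|x|^2}{l^2+|x|^2}\le C\delta\log\frac1\delta\,\Big(\frac1T+\pi_\delta\Big).
\]
Since $\varrho\le1$, for $0<\lambda<1$ the ball $B_{\lambda l}$ carries mass at most $C\lambda^d\delta$. Summing over the critical points and using \eqref{reg} once more,
\[
\frac1T\int_{t_2}^{t_2+T}\mu\,dt\le C\lambda^d\delta+C\lambda^{-2}\delta\log\frac1\delta\,\Big(\frac1T+\pi_\delta\Big).
\]

\step{Conclusion.}
Fix $\lambda$ small, and then take $T=C\log(1/\delta)$ with $C$ large. For small $\delta$, there is a time $t_1\in[t_2,t_2+T]$ with $\mu(t_1)\le\delta/8$. By \eqref{inside},
\[
\delta\big(t_2+C\log(1/\delta)\big)\le\delta/2 .
\]
Iterating gives $\delta(Ck^2)\le2^{-k}$ for all large integers $k$, which is \eqref{fast}.
\end{proof}

\section{Global rates and their optimality}\label{s:global}

\begin{proof}[Proof of Theorem~\ref{t:global}]
By Theorem~\ref{t:relax}, $\|\varrho_m(t)-\varrho_m(T)\|_1\le2\Theta(T)$ for all $t\ge T$ and all $m\in[2,\infty]$. Therefore
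\[
\sup_{t\ge0}\|\varrho_m(t)-\varrho_\infty(t)\|_1\le\sup_{t\le T}\|\varrho_m(t)-\varrho_\infty(t)\|_1+4\Theta(T).
\]
The same inequality holds for $W_2^2$, up to a constant factor. Under (i), we use Theorem~\ref{t:poly} and let first $m\to\infty$ and then $T\to\infty$. Under (ii), we choose $T=m^{\nu/(a+2)}$. Both terms are then at most $Cm^{-\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:morse}]
By Proposition~\ref{p:fast}, it suffices to assume \eqref{fast}. Choose $T=C(\log m)^2$ so that $\|\varrho_\infty(t)-\one_U\|_1\le1/m$ for $t\ge T$, and put $\mathsf e=(\log m)^4m^{-\nu}$. Theorem~\ref{t:poly} gives the claim on $[0,T]$.

For later times, let $\varphi=\min(1,m^2\operatorname{dist}(\cdot,U))$. By \eqref{moll} and \eqref{mollW},
\[
\int\varphi\,\varrho_m(T)\le\int\varphi\,\varrho_\infty(T)+C\mathsf e+Cm^{-2}\le C\mathsf e .
\]
By the Morse lemma, the part of $\{|V-c|<s\}$ in a fixed ball has measure at most $C\sqrt s$. Hence $|\{\varphi<1\}\setminus U|\le C/m$, and so $\varrho_m(T)(\R^d\setminus U)\le C\mathsf e$. The density $\varrho_m(T)$ has mass $|U|$ and is bounded by $1+C/m$. It follows that
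\[
\|\varrho_m(T)-\one_U\|_1\le C\mathsf e .
\]
The same measure estimate shows that $\log\bar p_\infty\in L^1(U)$. Thus the stationary solution $\beta_m(\bar p_\infty)$ of \eqref{pme} satisfies
\[
\|\beta_m(\bar p_\infty)-\one_U\|_1\le\frac Cm\int_U(1+|\log\bar p_\infty|)\le\frac Cm .
\]
By contraction, $\varrho_m(t)$ stays within $C\mathsf e$ of this stationary solution for $t\ge T$. Hence $\|\varrho_m(t)-\varrho_\infty(t)\|_1\le C\mathsf e$ for these times, and the bound on $W_2^2$ follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:opt}]
(a) Write $x=(x_1,x')$, and let
\[
V(x)=\frac{(x_1^2-b^2)^2+3b^2|x'|^2}{e\,b^4},\qquad U=\{V<1/e,\ x_1>0\},
\]
with $b>0$ chosen so that $|U|=1$. This potential is Morse, and $\Delta V>0$ for $d\ge2$. It has minima at $\pm be_1$ and a saddle of height $1/e$ at the origin. The datum $\varrho_0=\one_U$ is stationary for \eqref{hs}, so \eqref{fast} holds.

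By Theorem~\ref{t:relax}, $\varrho_m(t)\to\bar\varrho=\beta_m(\bar p_m)$. There are two possibilities.
\begin{itemize}
\item $\bar p_m=(c-V)_+$ with $c>1/e$. Then $\bar\varrho(\{x_1<0\})=1/2$.
\item $\bar p_m\le1/e$ and $\{\bar p_m>0\}\subset U\cup(-U)$. Then $\bar\varrho\le e^{-1/m}$, so $\bar\varrho(\{x_1<0\})\ge1-e^{-1/m}\ge\frac1{2m}$.
\end{itemize}
In both cases, $\bar\varrho$ is a nonincreasing function of $V$ on $\{x_1<0\}$. The reflection $x_1\mapsto-b-x_1$ lowers $V$ on $\{-b/2<x_1<0\}$. Hence at least half of the mass in $\{x_1<0\}$ lies in $\{x_1\le-b/2\}$. We conclude that
\[
W_2^2(\bar\varrho,\one_U)\ge\frac{b^2}{16m},\qquad\|\bar\varrho-\one_U\|_1\ge\frac1m .
\]

(b) Let $V$ be constant on $B_{2r}(x_0)$, and let $\varrho_0=\frac12\one_{B_r(x_0)}$. This datum is a stationary solution of \eqref{hs} with zero pressure. For fixed $m<\infty$, choose times $t_k\to\infty$ at which $D\to0$. Then $\nabla P_m(t_k)\to0$ in $L^2(B_{2r}(x_0))$, so a subsequence of $\varrho_m(t_k)$ converges to a constant on this ball. Its distance from $\varrho_0$ is therefore bounded below independently of $m$, both in $L^1$ and in $W_2$.
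\end{proof}

\end{document}
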